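# On the degrees of freedom of a smooth semi-Riemannian metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Llosa and Soler proved that an analytic semi-Riemannian metric is locally a deformation of a constant curvature metric by a 2-form, and left the $C^\infty$ case open. We remove the analyticity assumption in dimensions three and four for all signatures, and in every dimension for split signature. In odd dimensions the scalar constraint is taken to prescribe the conformal factor. In particular, Coll's conjecture holds for every smooth spacetime.

## 1. Introduction

Riemann's count [1] leaves $n(n-1)/2$ free functions in an $n$-dimensional metric once the coordinates are fixed. For $n=2$ this count has a covariant expression, local conformal flatness. Coll, Llosa and Soler [2] found an analogue for $n=3$, and Coll [3] conjectured that the free functions can always be assembled into a 2-form. Llosa and Soler [4] established the following.

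**Theorem 1** [4]. *Let $g$ be an analytic semi-Riemannian metric and $\epsilon=\pm1$. Locally there are a function $a$ and a 2-form $F$, subject to a prescribed scalar constraint $\Psi=0$, such that*
$$\bar g=ag-\epsilon F^2,\qquad F^2:=Fg^{-1}F, \tag{1}$$
*has constant curvature.*

Llosa and Carot [5] deduced that analytic spacetimes have an extended Kerr–Schild form, which Harte [6] used to rewrite Einstein's equations. These results rest on the Cauchy–Kowalevski theorem. The related block diagonalisation theorem of Grant and Vickers [7] also assumes analyticity. The smooth case of Theorem 1 is posed as a problem in [4], and I know of no solution for $n\ge3$.

The route suggested in [4] is to follow DeTurck and Yang [8] and obtain a symmetric hyperbolic linearization. This works when all the invariant planes of $F$ are Lorentzian. A definite plane, which is unavoidable in a spacetime, contributes instead a complex vector field. Like Lewy's [9], this field is in general not locally solvable. We shall show that for $n\le4$ its coupling with the other equations restores solvability.

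To state the result, call a pair $(a,F)$ at a point *regular* if:

- $F=\sum_{i=1}^{m}E_i\omega_i$, with $m=[n/2]$, where the $\omega_i$ are the area forms of mutually orthogonal non-degenerate planes $P_i$;
- the numbers $\varsigma_iE_i^2$ are non-zero and distinct, where $\varsigma_i=1$ if $P_i$ is definite and $\varsigma_i=-1$ if it is Lorentzian;
- the following form is non-degenerate:
$$ag-\epsilon F^2=ag+\epsilon\sum_i\varsigma_iE_i^2\,g|_{P_i}. \tag{2}$$

A smooth constraint $\Psi(a,F,x)$ vanishing at such a pair is *admissible* if
$$\frac{\partial\Psi}{\partial a}-\epsilon\sum_i\frac{\varsigma_i}{2E_i}\frac{\partial\Psi}{\partial E_i}\ne0\ \text{ there}\quad(n\text{ even}),\qquad\quad \Psi=a-a_*(x)\quad(n\text{ odd}). \tag{3}$$
The analytic proof also needs an inequality on the derivatives of $\Psi$ [4, Appendix C]. The constraint $a=1$ is admissible in every dimension.

**Theorem 2 [smooth deformation theorem].** *Let $g$ be a $C^\infty$ semi-Riemannian metric, $(a_0,F_0)$ a regular pair at $x_0$, $\Psi$ an admissible constraint and $k_0\in\mathbb R$. Assume that $n=3$, or $n=4$, or that all the planes of $F_0$ are Lorentzian. Then near $x_0$ there are a $C^\infty$ function $a$ and a $C^\infty$ 2-form $F$, with values at $x_0$ as close to $(a_0,F_0)$ as desired, such that:*

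*(a) $\Psi(a,F,x)=0$, and*

*(b) $\bar g=ag-\epsilon F^2$ has constant curvature $k_0$.*

The planes can all be chosen Lorentzian exactly when the signature is split, that is, when the numbers of positive and negative squares differ by at most one. No assumption is made on the curvature of $g$.

In section 2.1 we write (1) as a first order system $\mathcal T(y)=g$ and define an open condition on the jet of $y$, called non-degeneracy. Theorem 2 follows by combining a formal solution with the next statement.

**Theorem 3 [stability].** *If $y_0$ is smooth and non-degenerate at $0$, there is a ball $U$ about $0$ with the following property. Whenever $g_\nu\to\mathcal T(y_0)$ in $C^\infty(\bar U)$, for large $\nu$ there are smooth solutions of $\mathcal T(y_\nu)=g_\nu$ in $U$, with $y_\nu\to y_0$ in $C^1(\bar U)$.*

The main tool is a linear result. Let $\|\cdot\|_k$ be the norm of $H^k(\mathbb R^n)$, and put $W=(1-\mu^{-2}\Delta)^{1/2}$ for $\mu\ge1$.

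**Theorem 4 [solvability].** *For $y_0$ as above there are a ball $U$, an integer $N_0$, a number $\delta>0$ and constants $C_s,\mu(s)$, $s\in\mathbb N$, with the following property. Suppose that $\mu\ge\mu(s)$, $\|Y\|_{N_0}\le\delta$ and $\hat Y$ is supported in $|\xi|\le\mu$. Then for every $h\in H^s$ the equation $\mathcal T'(y_0+Y)\dot y=h$ in $U$ has a solution with*
$$\|W^s\dot y\|_{-7}\le C_s\|W^sh\|_0 .$$

Several ingredients have precedents. The diagonal principal part is analogous to that in [8]. Stein [10] found that a lower order term can make the Kohn Laplacian on the Heisenberg group solvable. Our compactness argument is modelled on microlocal defect measures [11]. Propagation along the abnormal curves of an Engel distribution, which underlies section 2.5, is known for the Schrödinger equation on the Engel group [12]. The final iteration is of Nash–Moser type [13].

Theorem 4 is proved in section 2, and Theorems 3 and 2 in section 3. Section 4 treats spacetimes.

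## 2. Proof of the solvability theorem

### 2.1 The linearized system

Take $x_0=0\in\mathbb R^n$, and let $\eta$ be a metric of constant curvature $k_0$ with $\eta(0)=\bar g_0:=a_0g-\epsilon F_0^2$. For odd $n$, let $P_0$ be the line orthogonal to the planes. By (2), $g(0)=\sum\lambda_i\bar g_0|_{P_i}$ with distinct non-zero $\lambda_i$.

The $\bar g_0$-orthogonal splittings near this one, together with the numbers $\lambda_1,\dots,\lambda_m$, form a manifold of dimension $n(n-1)/2$. Let $z$ be coordinates on it, centred at the given data. Our unknown is $y=(\phi(x),z(x))$, where $\phi$ is a local diffeomorphism whose 1-jet is near that of the identity.

Put $\bar g=\phi^*\eta$. The isometry $(\bar g_0^{-1}\bar g)^{-1/2}$ turns the splitting given by $z$ into a $\bar g$-orthogonal one, again denoted $(P_i)$. We define
$$\mathcal T(y)=\sum_i\lambda_i\,\bar g|_{P_i},\qquad\text{with }\lambda_0=1/a_*(x)\text{ if $n$ is odd}. \tag{4}$$

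Choose a complex frame $e_1,\dots,e_n$, depending smoothly on $(\bar g,z)$, as follows. Each plane is spanned by two null vectors $e_\alpha,e_{\alpha'}$, which are real if it is Lorentzian and complex conjugate if it is definite. The line is spanned by a real $\bar g$-unit vector $e_n$, and then $n'=n$.

Let $\lambda_{(\alpha)}$ be the eigenvalue belonging to $e_\alpha$. Differentiating $\mathcal T(e_\alpha,e_\alpha)=\lambda_{(\alpha)}\bar g(e_\alpha,e_\alpha)$ gives
$$\dot{\mathcal T}(e_\alpha,e_\alpha)=\lambda_{(\alpha)}\dot{\bar g}(e_\alpha,e_\alpha).$$
Varying $\lambda_i$ changes the remaining component of $\mathcal T$ on the plane $P_i$. Rotating the splitting changes the mixed components, with the non-zero factors $\lambda_i-\lambda_j$. Hence $\partial_z\mathcal T$ is an isomorphism onto the symmetric tensors whose components $(e_\alpha,e_\alpha)$ all vanish.

Write $\dot\phi=d\phi(X)$ with $X=\sum u_\beta e_{\beta'}$. Then $\dot{\bar g}(e_\alpha,e_\alpha)=2\bar g([e_\alpha,X],e_\alpha)$, and $\mathcal T'(y)\dot y=h$ reduces to
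$$(\mathcal Au)_\alpha:=e_\alpha u_\alpha+\sum_\beta\sigma_{\alpha\beta}u_\beta=\frac{h(e_\alpha,e_\alpha)}{2\lambda_{(\alpha)}\bar g(e_\alpha,e_{\alpha'})}, \tag{5}$$
where $\sigma_{\alpha\beta}$ is the $e_{\alpha'}$-component of $[e_\alpha,e_{\beta'}]$. Note that $\sigma_{\alpha\alpha'}=0$. Once (5) is solved, $\dot z$ is a linear combination of $h$, $u$ and $\partial u$. Complex solutions suffice, since we can take the real part of $\dot y$.

Given a definite plane in dimension $n\le4$, number the frame so that it is spanned by $e_1$ and $e_2=\bar e_1$. For real covectors $\xi\neq0$ put
$$\begin{gathered}\xi_\alpha=\xi(e_\alpha),\qquad \tau=-i\,\xi([e_1,e_2]),\qquad \vartheta=\xi([e_1,[e_1,e_2]]),\\ \Theta=\sigma_{13}\sigma_{32}\,\xi_4+\sigma_{14}\sigma_{42}\,\xi_3,\qquad \Sigma=\{\xi_1=0\},\qquad\Sigma'=\Sigma\cap\{\tau=0\}.\end{gathered} \tag{6}$$
If $n=3$ we set $\xi_4=|\xi|$ and take every $\sigma$ with an index 4 to be zero. Both $\tau$ and $\xi_3\xi_4$ are real.

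We call $y$ *non-degenerate* at $0$ if, for each definite plane, over $x=0$,
$$\Sigma'\ne\Sigma,\qquad \Theta\ne0\ \text{ on }\Sigma,\qquad \vartheta\,\xi_3\xi_4\ne0\ \text{ on }\Sigma'. \tag{7}$$
Then $\Sigma'$ is empty for $n=3$, and consists of two opposite rays for $n=4$. For $n\ge5$, non-degenerate means that no plane is definite.

### 2.2 The a priori estimate

All coefficients are cut off outside a fixed small ball. We write $S^k$ for the symbol class $S^k_{1,0}$ and use the same letter for a symbol and its operator. We put $\Lambda=(1+|\xi|^2)^{1/2}$, and cut off homogeneous symbols near $\xi=0$.

Consider the systems
$$(\mathcal Bu)_\alpha=A_\alpha u_\alpha+\sum_{\beta\ne\alpha,\alpha'}R_{\alpha\beta}u_\beta,\qquad A_\alpha+ie_\alpha\in S^0,\quad R_{\alpha\beta}-i\sigma_{\beta\alpha}\in S^{-1}. \tag{8}$$
One of them is $i\mathcal A^t$, where $\mathcal A^t$ is the transpose of $\mathcal A$.

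**Proposition 1.** *There are an integer $N$, a ball $U_1$ about $0$ and a $C^{N+1}$-neighbourhood of the frame of $y_0$ such that every system (8) with frame in this neighbourhood satisfies*
$$\|u\|_{1/4}\le C\left(\|\mathcal Bu\|_2+\|u\|_0\right),\qquad u\in C_c^\infty(U_1). \tag{9}$$
*The constant $C$ depends only on a bound for the seminorms of order $\le N$ of the lower order symbols in (8). The ball and the neighbourhood do not depend on that bound.*

The proof runs to the end of section 2.5. It uses the symbolic calculus and the sharp Gårding inequality [14, §18.1]: if $q\in S^{2k+1}$ and $\operatorname{Re}q\ge0$, then $\operatorname{Re}\langle qf,f\rangle\ge-C\|f\|_k^2$. In particular $\|qf\|_0\le\sup|q|\,\|f\|_0+C\|f\|_{-1/2}$ for $q\in S^0$. These tools are applied only at finitely many fixed orders, and so involve finitely many seminorms. This determines $N$.

Define
$$\mathcal E(u)=\sum_{e_\alpha\text{ real}}\|u_\alpha\|_1^2+\sum_{e_\alpha\text{ complex}}\left(\|e_\alpha u_\alpha\|_0^2+\|\bar e_\alpha u_\alpha\|_0^2\right).$$
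By (7), each definite plane generates the tangent space with brackets of length at most three. The Hörmander–Kohn estimate [14, §22.2] for such vector fields gives $\|u\|_{1/4}^2\le C(\mathcal E(u)+\|u\|_0^2)$, uniformly for nearby frames. It therefore suffices to bound $\mathcal E(u)$ by $C(\|\mathcal Bu\|_2^2+\|u\|_0^2)$.

If this fails, there is a sequence of systems with a common bound, and a sequence of functions, such that
$$\mathcal E(u)=1,\qquad\|u\|_0\to0,\qquad\|\mathcal Bu\|_2\to0 .$$
We omit the sequence index. Passing to a subsequence, the frames converge in $C^N$, and sets such as $\Sigma$ refer to the limit frame. Test symbols are bounded sequences of symbols. They carry a tacit cutoff in $x$, equal to 1 near $\bar U_1$ and supported in $2U_1$, whose derivatives contribute $o(1)$ by pseudolocality.

Write $f=O_k$ if $f$ is bounded in $H^k$, and $f=o_k$ if $f\to0$ in $H^k$. We use the same notation microlocally. Two rules will be used repeatedly.

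- **(R1)** All our sequences tend to zero in some Sobolev norm, so $O_k$ implies $o_l$ for $l<k$. Hence, up to $o(1)$, a pairing of order $k+l$ between an $O_k$ and an $O_l$ depends only on the principal symbol, and is estimated through its supremum.
- **(R2)** Let $r$ be a homogeneous symbol of degree $l$ built from the frame. If $f=O_k$, and $f=o_k$ wherever $r\ne0$, then $rf=o_{k-l}$. Indeed, cut off to the set $|r|\le\varepsilon|\xi|^l$, apply (R1), and let $\varepsilon\to0$.

Put $f_\alpha=A_\alpha u_\alpha$ and $v_\alpha=A_\alpha^*u_\alpha$. Then $f_\alpha=o_0$ and $v_\alpha=O_0$. By ellipticity,
$$u_\alpha=o_1\quad\text{where }\xi_\alpha\ne0. \tag{10}$$
We shall contradict $\mathcal E(u)=1$ by proving that $u_\alpha=o_1$ for real $e_\alpha$, and that $v_\alpha=o_0$ for complex $e_\alpha$.

Let $e_\alpha$ be real, and let $t$ be a real linear function with $e_\alpha t\ge1/2$. Put $q=e^{Kt}\chi(\xi)$, where $\chi$ is a real homogeneous cutoff equal to 1 near $\{\xi_\alpha=0\}$, and $Q=(\Lambda q)^*\Lambda q$. We have
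$$2\operatorname{Im}\langle Qf_\alpha,u_\alpha\rangle=\langle -i(QA_\alpha-A_\alpha^*Q)u_\alpha,u_\alpha\rangle .$$
The principal symbol on the right is $(2Ke_\alpha t+O(1))q^2\Lambda^2$, plus terms containing $d\chi$, which are negligible by (10). Thus
$$(K-C)\|qu_\alpha\|_1^2\le2\left|\langle q^2\Lambda^2f_\alpha,u_\alpha\rangle\right|+o(1). \tag{11}$$
Here and below $C$ and $O(1)$ are independent of $K$, which is fixed before passing to the limit.

If all the $e_\alpha$ are real, take $\chi=1$ and choose $t$ with $e_\alpha t=1$ at $0$ for every $\alpha$. The right side of (11) is at most $C\|qu\|_1^2+o(1)$. Summing over $\alpha$ and taking $K$ large gives $u=o_1$, which finishes this case.

From now on $n\le4$, and $e_1,e_2$ span a definite plane. If there are two definite planes, the argument is applied to each. For $n=3$ we set $u_4=0$ and $A_4=\Lambda$.

### 2.3 Characteristics with non-zero Levi form

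The operators $[A_1,A_1^*]$ and $[A_2^*,A_2]$ have principal symbol $\tau$. Since $f_\alpha,u_\alpha=o_0$ and $v_\alpha=O_0$, commuting gives, for $q\in S^0$,
$$\langle qv_1,v_1\rangle=\langle q\tau u_1,u_1\rangle+o(1),\qquad\langle qv_2,v_2\rangle=-\langle q\tau u_2,u_2\rangle+o(1). \tag{12}$$

For any symbol $c$ we also have the exact identity
$$\langle(cA_1-A_2^*c)u_1,u_2\rangle=\langle cf_1,u_2\rangle-\langle cu_1,f_2\rangle. \tag{13}$$
The difference $p=A_1-A_2^*$ has order zero. So $cA_1-A_2^*c$ has the same order as $c$, and its principal symbol is
$$\mathcal Dc:=-i\{c,\xi_1\}+pc .$$
From $\{\xi(X),\xi(X')\}=\xi([X,X'])$ we obtain
$$\mathcal D(c\,\xi_2)=\xi_2\mathcal Dc-\tau c,\qquad\mathcal D(c\,\tau)=\tau\mathcal Dc+\vartheta c,\qquad\mathcal D(e^{Kt}c)=e^{Kt}\big(\mathcal Dc+iK(e_1t)c\big). \tag{14}$$

Let $\Gamma_+$ be an open cone on which $\tau,|\Theta|\ge\gamma|\xi|$ for some $\gamma>0$, and $u_3,u_4=O_1$. Every point of $\Sigma$ with $\tau>0$ lies in such a cone. Indeed, $u_j=O_1$ everywhere if $e_j$ is real, while $\xi_j\ne0$ on $\Sigma$ if $e_j$ is complex ($j=3,4$).

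**Proposition 2.** *In $\Gamma_+$ we have $u_1=O_{1/2}$ and $u_2=O_{3/2}$, and $u_2=o_{3/2}$ where $\xi_3\xi_4\ne0$. For real $q\in S^0$ supported in $\Gamma_+$,*
$$\|qu_1\|_{1/2}+\|qu_2\|_{3/2}\le C_0\left(\|qu_3\|_1+\|qu_4\|_1\right)+o(1), \tag{15}$$
*where $C_0$ depends only on $\gamma$ and on $C^2$ bounds for the frame and its dual. For negative $\tau$ the same holds with $u_1$ and $u_2$ exchanged.*

**Proof.** The bound $u_1=O_{1/2}$ follows from (12). For $r\in S^k$ supported in $\Gamma_+$, Gårding's inequality for $[A_2^*,A_2]$ gives
$$\gamma\|ru_2\|_{1/2}^2\le\|A_2ru_2\|_0^2+C\|ru_2\|_0^2+C\|u_2\|_0^2 .$$
Now $f_2=-R_{23}u_3-R_{24}u_4+o_2=O_1$ in $\Gamma_+$. Taking $k=0,\frac12,1$ in turn, we get $u_2=O_{3/2}$, and hence $u_2=o_1$.

With $r=\Lambda q$ the commutator $[A_2,r]u_2$ is now $o_0$. This gives the bound for $u_2$ in (15). By (10), it also shows that $u_2=o_{3/2}$ where $\xi_3\xi_4\ne0$.

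Since $f_1=O_1$ and $u_2=o_1$, identity (13) becomes
$$\langle cu_1,f_2\rangle=-\langle(\mathcal Dc)u_1,u_2\rangle+o(1)\qquad\text{for $c\in S^2$ supported in }\Gamma_+. \tag{16}$$
Apply $A_3A_4$ to the above expression for $f_2$. The commutators are first order operators acting on $u_3,u_4$, so they give $O_0$. The third and fourth equations of (8) then yield
$$A_3A_4f_2=(R_{23}A_4R_{31}+R_{24}A_3R_{41})u_1+O_0=-\Theta u_1+O_0 .$$

Take $c=q^2\Lambda^{-1}\Theta\,\xi_3\xi_4$ in (16). Moving $\xi_3\xi_4$ onto $f_2$, the left side equals
$$-\langle q^2\Lambda^{-1}|\Theta|^2u_1,u_1\rangle+o(1).$$
On the right side,
$$\mathcal Dc=\xi_3\xi_4\,\mathcal D(q^2\Lambda^{-1}\Theta)-iq^2\Lambda^{-1}\Theta\{\xi_3\xi_4,\xi_1\}.$$
The first term contributes $o(1)$, by (R2) applied to $u_2$. Therefore
$$\gamma^2\|qu_1\|_{1/2}^2\le C_0\|qu_1\|_{1/2}\|qu_2\|_{3/2}+o(1),$$
which completes (15). Finally, exchanging the indices 1 and 2 replaces $\tau$ by $-\tau$ and $\Theta$ by $\bar\Theta$. $\square$

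### 2.4 The real characteristics

We show that $u_3=o_1$ if $e_3$ is real. The proof for $u_4$ is the same. We use (11), with $t$ chosen so that $e_3t=1$ and $e_1t=0$ at $0$ for the frame of $y_0$.

If $n=3$, the support of $\chi$ can be taken disjoint from $\Sigma$. On that support $f_3=o_1$ by (10), so (11) gives the claim.

Let $n=4$. Over $0$, the set $\Sigma\cap\{\xi_3=0\}$ consists of two opposite rays. By (7) they have conic neighbourhoods $\Gamma_\pm$ on which $\pm\tau,|\Theta|,|\xi_4|\ge\gamma|\xi|$. On the rays $\Theta=\sigma_{13}\sigma_{32}\xi_4$, so $\sigma_{32}$ and $\sigma_{31}=\bar\sigma_{32}$ are non-zero.

Choose cutoffs $0\le\chi_\pm(\xi)\le1$ supported in $\Gamma_\pm$ and equal to 1 near the rays. Choose the support of $\chi$ so narrow that $\chi_+^2+\chi_-^2=1$ near $\Sigma\cap\operatorname{supp}\chi$. These properties persist for nearby points and frames.

Put $q_\pm=q\chi_\pm$. The symbol $q^2-q_+^2-q_-^2$ is supported off $\Sigma$, so it contributes $o(1)$ to the right side of (11).

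In $\Gamma_+$ we have $u_2=o_1$, and the third, fourth and second equations give
$$f_3=-i\sigma_{13}u_1+o_1,\qquad u_4=-i\sigma_{14}\xi_4^{-1}u_1+o_2,\qquad u_3=\sigma_{32}^{-1}(if_2-\sigma_{42}u_4)+O_2 .$$
Consequently, with $c_0=-\Lambda^2\sigma_{13}/\bar\sigma_{32}$,
$$\left|\langle q_+^2\Lambda^2f_3,u_3\rangle\right|\le\left|\langle q_+^2c_0u_1,f_2\rangle\right|+C\|q_+u_1\|_{1/2}^2+o(1).$$

We apply (16) to the first term on the right. By (14),
$$\mathcal D(q_+^2c_0)=q_+^2\big(2iK(e_1t)c_0+\mathcal Dc_0\big)+\text{terms containing }\chi_+d\chi\text{ or }\chi\,d\chi_+ .$$
On the support of $\chi_+d\chi$ we have $\xi_3\xi_4\ne0$, so $u_2=o_{3/2}$. The support of $\chi\,d\chi_+$ avoids $\Sigma$, so there $u_1=o_1$. These terms therefore contribute $o(1)$.

Now use (15), in which $q_+u_4=o_1$, and treat $q_-$ symmetrically. Inequality (11) becomes
$$(K-C)\|qu_3\|_1^2\le\left(C_1K\sup|e_1t|+C\right)\|qu_3\|_1^2+o(1),$$
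where $C_1$, like $C_0$, is independent of the lower order symbols. We take $U_1$ and the neighbourhood of frames so small that $C_1\sup|e_1t|\le1/2$ on $2U_1$. For large $K$ this gives $qu_3=o_1$, and with (10), $u_3=o_1$.

In all cases we now have $u_3,u_4=o_1$ on $\Sigma$. By (15), $u_1,u_2=o_{1/2}$ on $\Sigma\setminus\Sigma'$. Then (12), (10) and (R2) give
$$v_1,v_2=o_0\ \text{ outside }\Sigma',\qquad \tau v_1,\ \tau v_2=o_{-1}. \tag{17}$$
This finishes the case $n=3$.

### 2.5 Characteristics with vanishing Levi form

Let $\Gamma$ be a narrow cone about one of the two rays of $\Sigma'$. By (7), $\Theta,\vartheta,\xi_3,\xi_4$ are elliptic on it. All test symbols in this subsection are supported in $\Gamma$.

Eliminating $u_3$ and $u_4$ by ellipticity gives
$$f_1=b\,u_2+b_1u_1+o_2,\qquad f_2=\bar b\,u_1+b_2u_2+o_2,\qquad b:=-\frac{\bar\Theta}{\xi_3\xi_4},$$
where $b_1,b_2\in S^{-1}$ and $b$ is elliptic of order $-1$. Define
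$$J(r)=\langle ru_1,u_2\rangle,\qquad H(r)=\langle ru_2,u_2\rangle-\langle ru_1,u_1\rangle,$$
and call $r$ *negligible* if $J(r)\to0$. For $c\in S^l$ with $l=1$ or $2$, identity (13) reads
$$J(\mathcal Dc)=H(bc)+J(c')+o(1)\qquad\text{for some }c'\in S^{l-1}. \tag{18}$$

*Step 1: every symbol of order one is negligible.* For $l=1$ the right side of (18) tends to zero, so $\mathcal Dc$ is negligible. Let $q\in S^0$ be arbitrary. The symbol $q\xi_2$ is negligible because $v_1=O_0$ and $u_2=o_0$. By (14), the choice $c=q\xi_2$ then shows that $q\tau$ is negligible. Next, the choice $c=q\tau$ shows that $q\vartheta$ is negligible. Since $\vartheta$ is elliptic, the claim follows.

Thus (18) simplifies to
$$J(\mathcal Dc)=H(bc)+o(1),\qquad c\in S^2. \tag{19}$$
Moreover, by (12),
$$H(q\tau)=-\langle qv_1,v_1\rangle-\langle qv_2,v_2\rangle+o(1),\qquad q\in S^0. \tag{20}$$

*Step 2: every multiple of $\tau$ of order two is negligible.* Let $c\in S^2$. If $c$ is a multiple of $\xi_2$, then $H(bc)\to0$ because $\xi_2u_1,\xi_2u_2=O_0$. If $c$ is a multiple of $\tau^2$, then $H(bc)\to0$ by (20) and (17). In both cases $\mathcal Dc$ is negligible, by (19).

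The multiples of $\xi_2^2\tau$ are negligible: for $q\in S^{-1}$, Step 1 and (17) give
$$J(q\xi_2^2\tau)=\langle q\tau v_1,v_2\rangle+o(1)\to0 .$$
Now use the following identities, each with an arbitrary $q$ such that the total order is two:
$$\begin{aligned}
\mathcal D(q\xi_2^2\tau^2)&=-2q\,\xi_2\tau^3+(2q\vartheta+\tau\mathcal Dq)\,\xi_2^2\tau,\\
\mathcal D(q\xi_2\tau^4)&=-q\,\tau^5+(4q\vartheta+\tau\mathcal Dq)\,\xi_2\tau^3,\\
\mathcal D(q\tau^{j+1})&=(j+1)\,q\vartheta\,\tau^j+(\mathcal Dq)\,\tau^{j+1},\qquad j=4,3,2,1.
\end{aligned}$$
All the left sides are negligible. Hence so are, successively, the multiples of $\xi_2\tau^3$, $\tau^5$, $\tau^4$, $\tau^3$, $\tau^2$ and $\tau$.

*Step 3: a positive multiplier.* For a real linear function $t$, the number $e_1t(0)$ can be any complex number. If $\Gamma$, $U_1$ and the neighbourhood of frames are small, we can therefore choose $t$ with
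$$\operatorname{Re}\big(|\xi|\,e_1t/\vartheta\big)\ge1/2\quad\text{on }\Gamma .$$
Let $\chi(\xi)$ be a real cutoff supported in $\Gamma$ and equal to 1 near $\Sigma'\cap\Gamma$. Set
$$\rho=e^{Kt}\chi^2\Lambda,\qquad\kappa=-\frac b\vartheta\,\mathcal D\Big(\frac\rho b\Big)\in S^0,\qquad c=\frac{\rho+\kappa\tau}{b}\in S^2 .$$
By (14), $\mathcal Dc=\tau\,\mathcal D(\kappa/b)$, which is negligible by Step 2. So (19) gives $H(\rho)+H(\kappa\tau)\to0$.

Since $\rho$ is real and of order one, $\operatorname{Im}H(\rho)\to0$. By (20),
$$\operatorname{Im}\big(\langle\kappa v_1,v_1\rangle+\langle\kappa v_2,v_2\rangle\big)\to0 .$$
The terms of $\kappa$ containing $d\chi$ are supported off $\Sigma'$ and contribute $o(1)$, by (17). The rest of $\kappa$ is $-(iKe_1t+O(1))\rho/\vartheta$, whose imaginary part is at most $-(K/2-C)e^{Kt}\chi^2$. For large $K$, Gårding's inequality gives $\chi v_1,\chi v_2=o_0$.

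The opposite ray is handled in the same way. Together with (17) this gives $v_1,v_2=o_0$ everywhere. Hence $\mathcal E(u)\to0$, a contradiction, and Proposition 1 is proved. $\square$

### 2.6 Solution of the linearized system

Take $N_0=N+n+10$ and $\delta$ small, and let $\mathcal B=i\mathcal A^t$ at $y_0+Y$. By the Hölder and Sobolev inequalities, $\|u\|_0/\|u\|_{1/4}$ is uniformly small when $u$ has small support. After shrinking $U_1$, (9) therefore gives
$$\|u\|_0\le C\|\mathcal Bu\|_2,\qquad u\in C_c^\infty(U_1), \tag{21}$$
uniformly in $Y$.

Let $U=\frac12U_1$, and let $\zeta\in C_c^\infty(U_1)$ equal 1 near $\bar U$. For $\varphi\in C_c^\infty(U)$ put $\psi=W^{-s}\varphi$ and $G=W^{-s}\mathcal B\varphi$. Appendix A proves the following, with bounds independent of $\mu$ and $Y$:

(i) $\mathcal B_s:=\Lambda^4W^{-s}\mathcal BW^s\Lambda^{-4}$ has the form (8), with the same frame and with seminorms of order $\le N$ bounded by $C_s$;

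(ii) $\|G-\mathcal B\psi\|_2\le C_s\mu^{-1}\|\psi\|_3$;

(iii) $\|(1-\zeta)\psi\|_7\le C_s\mu^{-1}\|\psi\|_0$.

Since $\Lambda^4$ is a differential operator, $\Lambda^4(\zeta\psi)$ is supported in $U_1$. Applying Proposition 1 to it and to $\mathcal B_s$, and using (iii), we get $\|\psi\|_{17/4}\le C_s(\|G\|_6+\|\psi\|_4)$. By interpolation,
$$\|\psi\|_4\le C_s(\|G\|_6+\|\psi\|_0).$$
On the other hand, (21) applied to $\zeta\psi$, with (ii) and (iii), gives
$$\|\psi\|_0\le C\|G\|_2+C_s\mu^{-1}\|\psi\|_4 .$$
For $\mu\ge\mu(s)$ these combine to
$$\|W^{-s}\varphi\|_0\le C_s\|W^{-s}\mathcal A^t\varphi\|_6,\qquad\varphi\in C_c^\infty(U).$$

By the Hahn–Banach theorem, $\mathcal Au=f$ has a solution in $U$ with $\|W^su\|_{-6}\le C_s\|W^sf\|_0$. Passing from $h$ to $f$ and from $u$ to $\dot y$, as in section 2.1, costs one derivative and some multiplications by coefficients. The latter are bounded in these norms by Appendix A. This proves Theorem 4. $\square$

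## 3. Proof of Theorems 3 and 2

**Proof of Theorem 3.** Let $g$ be one of the $g_\nu$. This sequence is bounded in $C^\infty(\bar U)$, so the constants below do not depend on $\nu$. Put $s_0=24(N_0+8)$ and $M_{j+1}=M_j^{3/2}$, with $M_0$ large. We construct integers $s_j\ge s_0$ and functions $Y_j$, with $\hat Y_j$ supported in $|\xi|\le M_j$, such that
$$\|Y_j\|_{N_0}\le\sum_{l=1}^jM_l^{-1}\le\delta,\qquad\|g-\mathcal T(y_0+Y_j)\|_{L^2(U)}\le\varepsilon_j:=M_j^{-s_j/4}. \tag{22}$$
For large $\nu$ this holds with $j=0$ and $Y_0=0$.

Given $Y_j$, write $s=s_j$, $M=M_{j+1}$ and $\mu=M_j^{5/4}$. Thus $\varepsilon_j=M^{-s/6}=(\mu/M)^s$. Extend the error in (22) to a function $h$ on $\mathbb R^n$, by an extension operator bounded on every $H^l$, $l\ge0$. Moser's inequality for compositions gives $\|h\|_s\le C_s(1+\|Y_j\|_{s+1})\le C_sM_j^s$. Hence
$$\|W^sh\|_0\le C_s\left(\|h\|_0+\mu^{-s}\|h\|_s\right)\le C_s\varepsilon_j .$$

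Let $\dot y$ be given by Theorem 4, let $Z$ be its Fourier truncation to $|\xi|\le M$, and put $Y_{j+1}=Y_j+Z$. For all $k\ge0$,
$$\|Z\|_k\le C_s(2M)^{k+7}\varepsilon_j,\qquad\|\dot y-Z\|_1\le C_sM^8(\mu/M)^s\varepsilon_j=C_sM^8\varepsilon_j^2 . \tag{23}$$
By Taylor's formula, the new error has $L^2(U)$ norm at most
$$C\left(\|\dot y-Z\|_1+\|Z\|_{N_0}^2\right)\le C_sM^{2N_0+14-s/3}.$$

Let $M^*(s)\ge2$ exceed $\mu(s)$ and all these constants $C_s$, and suppose that $M_j\ge M^*(s_j)$. Since $s\ge s_0$, we get $\|Z\|_{N_0}\le M^{-1}$, and the new error is at most $M^{-(s+1)/4}$.

We therefore choose $M_0\ge M^*(s_0)$, and set $s_{j+1}=s_j+1$ if $M_{j+1}\ge M^*(s_j+1)$ and $s_{j+1}=s_j$ otherwise. This closes the induction, and $s_j\to\infty$ because $M_j\to\infty$.

By (23), $\|Y_{j+1}-Y_j\|_k\le(2M_{j+1})^{k+8}M_{j+1}^{-s_j/6}$, which is summable for every $k$. The limit $Y$ is thus smooth, and $\mathcal T(y_0+Y)=g$ in $U$. We may let $M_0\to\infty$ as $\nu\to\infty$, so that $\|Y\|_{N_0}\to0$. $\square$

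**Proof of Theorem 2.** Appendix B provides a smooth $y_0=(\phi,z)$, non-degenerate at $0$, with $\phi=x+O(|x|^2)$ and $z(0)=0$, such that $g-\mathcal T(y_0)$ vanishes to infinite order at $0$. The metrics
$$g_\nu=\mathcal T(y_0)+\zeta(\nu x)\big(g-\mathcal T(y_0)\big)$$
tend to $\mathcal T(y_0)$ in $C^\infty$, and each equals $g$ near $0$. Theorem 3 therefore gives a smooth solution of $\mathcal T(y)=g$ near $0$, as close to $y_0$ as we wish.

The corresponding metric $\bar g=\sum\lambda_i^{-1}g|_{P_i}$ is a pull-back of $\eta$, so it has constant curvature $k_0$. By (2), it equals $ag-\epsilon F^2$ with $F=\sum E_i\omega_i$, provided that
$$E_i^2=\epsilon\varsigma_i(\lambda_i^{-1}-a),\qquad i=1,\dots,m,$$
and that $a=a_*$ if $n$ is odd. The initial values of the $E_i$ are non-zero, so these equations define $E_i$ smoothly in terms of $a$ and $\lambda_i$. This settles odd $n$.

For even $n$, substitute the $E_i$ into $\Psi$. The derivative of the result with respect to $a$ is the expression in (3). The implicit function theorem then gives a smooth $a$ with $\Psi=0$. $\square$

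## 4. Application. Coll's deformation law for smooth spacetimes

**Theorem 5.** *Let $g$ be a $C^\infty$ Lorentzian metric in dimension four, and let $k_0\in\mathbb R$. Near each point there is a smooth Lorentzian metric $\bar g$ of constant curvature $k_0$ such that:*

*(a) $g=\bar g+F\bar g^{-1}F$ for a smooth 2-form $F$, and*

*(b) $g=\Omega^2(\bar g+\ell\otimes k+k\otimes\ell)$ for a smooth function $\Omega>0$ and smooth null covectors $\ell,k$.*

**Proof.** Apply Theorem 2 with $\epsilon=1$, $\Psi=a-1$, $P_1$ spacelike, $P_2$ Lorentzian and $E_1=E_2=1/2$. It gives
$$g=\lambda_1\bar g|_{P_1}+\lambda_2\bar g|_{P_2},\qquad0<\lambda_1<1<\lambda_2 .$$
If $\bar\omega_i$ is the $\bar g$-area form of $P_i$, then $\bar\omega_i\bar g^{-1}\bar\omega_i=-\varsigma_i\bar g|_{P_i}$. Hence $F=\sqrt{1-\lambda_1}\,\bar\omega_1+\sqrt{\lambda_2-1}\,\bar\omega_2$ satisfies (a).

For (b), take $\Omega^2=\lambda_1$ and factor the form $(\lambda_2/\lambda_1-1)\bar g|_{P_2}$, of signature $(1,1)$, into two null covectors. $\square$

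Part (a) is Coll's law, with both scalar coefficients equal to one. For $k_0=0$, part (b) shows that the variables of [5, 6] are locally available in every smooth spacetime.

## 5. Conclusion

The deformation theorem does not need analyticity in dimensions three and four, or in split signature. When $F$ has a definite plane, the principal part of the linearized system is not locally solvable. Solvability comes from the coupling $b$, of order $-1$, which the other equations induce between the two complex null directions.

Two cases of the analytic theorem are not covered. The first is that of general constraints in odd dimension. The second is $n\ge5$ with a definite plane, which includes the Riemannian and Lorentzian signatures in those dimensions. There the analogue of $\Theta$ is
$$\sum_{j\ge3}\sigma_{1j}\sigma_{j2}\prod_{l\ge3,\ l\ne j}\xi_l .$$
It vanishes on the covectors of $\Sigma$ that annihilate a second plane, so the analogue of (7) cannot hold and a further idea is required. As in [4], all the results are local.

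## Appendix A: The weights $W^{\pm s}$

Write $w(\xi)=(1+|\xi|^2/\mu^2)^{1/2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Each coefficient $c$ in section 2.6 is a smooth function of $x$ and of the 2-jet of $Y$, compactly supported in $x$. Since $\|Y\|_{N_0+l}\le(2\mu)^l\delta$, Moser's inequality gives $\|c\|_{N_0-2+l}\le C_l\mu^l$. By the Cauchy–Schwarz inequality,
$$\int|\hat c(\theta)|\,\langle\theta\rangle^{N+8}w(\theta)^s\,d\theta\le C_s. \tag{24}$$

We have $w(\xi+\theta)^{\pm s}\le C_sw(\xi)^{\pm s}w(\theta)^s$. With (24) and Young's inequality, this shows that multiplication by $c$ is bounded in the norms $\|W^{\pm s}\cdot\|_k$ for $|k|\le7$. In the same way, (ii) follows from
$$\left|\frac{w(\xi)^s}{w(\xi+\theta)^s}-1\right|\le C_s\,\mu^{-1}|\theta|\,w(\theta)^s .$$

For (i), put $V(\xi)=\langle\xi\rangle^4w(\xi)^{-s}$. Uniformly in $\mu\ge1$ we have $|\partial^\beta V|\le C_{s\beta}V\langle\xi\rangle^{-|\beta|}$. The operator $VcV^{-1}-c$ has the symbol
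$$(2\pi)^{-n}\int e^{ix\cdot\theta}\,\hat c(\theta)\left(\frac{V(\xi+\theta)}{V(\xi)}-1\right)d\theta .$$
The mean value formula and Peetre's inequality give
$$\left|\partial_\xi^\beta\left(\frac{V(\xi+\theta)}{V(\xi)}-1\right)\right|\le C_{s\beta}\,\langle\xi\rangle^{-1-|\beta|}\langle\theta\rangle^{6+|\beta|}w(\theta)^s .$$
By (24), this symbol has $S^{-1}$ seminorms of order $\le N$ bounded by $C_s$. Since $V$ commutes with derivatives, and conjugation by it preserves the zero entries of $\mathcal B$, (i) follows.

Finally, for $s>0$ the operator $W^{-s}$ is convolution with $\mu^nk_s(\mu x)$, where the Bessel kernel $k_s$ is smooth away from $0$ and decays exponentially with all its derivatives. The supports of $1-\zeta$ and $\varphi$ are at least a fixed distance apart. Hence
$$\|(1-\zeta)\psi\|_7\le C_s\mu^{-1}\|\varphi\|_{-s}\le C_s\mu^{-1}\|\psi\|_0,$$
which is (iii). For $s=0$ its left side is zero.

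## Appendix B: A non-degenerate formal solution

Rescaling the null vectors multiplies $\Theta$, $\tau|_\Sigma$ and $\vartheta|_{\Sigma'}$ by non-zero factors, so it does not affect (7). When there is no definite plane, the choices made below to secure (7) are omitted.

**First order.** Extend the planes of $F_0$ to a $g$-orthogonal splitting near $0$. Take an adapted frame, with $a_*g(e_n,e_n)=\pm1$ if $n$ is odd. We may rotate it by $\exp L$, where $L$ is a real $g$-skew field of endomorphisms with $L(0)=0$. Put $L_{\gamma|\alpha\beta}=g((e_\gamma L)e_\alpha,e_\beta)$ at $0$. These numbers are arbitrary, subject to skew symmetry in $\alpha,\beta$ and to reality.

Let $\alpha\le2$ and $j\ge3$. Under the rotation, the following quantities at $0$ change as shown:

| Quantity | Change |
|---|---|
| $g([e_\alpha,e_j],e_\alpha)$ | $-L_{\alpha\mid\alpha j}$ |
| $g([e_j,e_\alpha],e_j)$ | $L_{j\mid\alpha j}$ |
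| $g([e_1,e_2],e_j)$ | $L_{1\mid2j}-L_{2\mid1j}$ |
| $g([e_3,e_4],e_\alpha)$, if $n=4$ | $L_{4\mid\alpha3}-L_{3\mid\alpha4}$ |

No component of $L$ occurs twice. These quantities can therefore be given any values compatible with conjugation, and the first two rows determine $\sigma_{\alpha j}$ and $\sigma_{j\alpha}$. We take $\sigma_{j\alpha}=1$ and $\sigma_{13}=1$, and in addition:

- If $n=3$, take $[e_1,e_2]\equiv ie_3$ modulo $e_1,e_2$. Then $\Theta=|\xi|$.
- If $n=4$ with $e_3,e_4$ real, take $\sigma_{14}=i$ and $[e_1,e_2]\equiv i(e_3+e_4)$. Then $\Theta=\xi_4+i\xi_3$.
- If $n=4$ with $e_4=\bar e_3$, take $\sigma_{14}=0$, $[e_1,e_2]\equiv i(e_3+e_4)$, and $[e_3,e_4]\equiv i(e_1+e_2)$ modulo $e_3,e_4$. Then $\Theta=\xi_4$ for the first plane and $\Theta=\xi_1$ for the second.

In each case (7) holds, except possibly for the condition $\vartheta\ne0$.

Put $\bar g_1=\sum\lambda_i^{-1}g|_{P_i}$, with $\lambda_1,\dots,\lambda_m$ equal to their initial values. Matching normal coordinates of $\bar g_1$ and $\eta$ gives $\phi=x+O(|x|^2)$ with $\phi^*\eta=\bar g_1+O(|x|^2)$. Let $z$ describe the chosen splitting relative to $\bar g_1$. Then $\mathcal T(y)=g+O(|x|^2)$, and the splitting of $y$ has the chosen 1-jet.

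**Higher orders.** Suppose that $g-\mathcal T(y)=h+O(|x|^{k+1})$, with $h$ homogeneous of degree $k\ge2$. Use complex linear coordinates $x^\alpha$ dual to $e_\alpha(0)$. Add to $\phi$ a homogeneous polynomial $X$ of degree $k+1$, and write $X_\alpha=\bar g_0(X,e_\alpha(0))$. This changes $\bar g_{\alpha\beta}$ by $\partial_\alpha X_\beta+\partial_\beta X_\alpha+O(|x|^{k+1})$.

By section 2.1, a change of $z$ of degree $k$ then removes $h$, provided that
$$2\lambda_{(\alpha)}(0)\,\partial_\alpha X_\alpha=h_{\alpha\alpha}\qquad\text{for each }\alpha. \tag{25}$$
These equations are solved by integrating polynomials, and the real part of $X$ is again a solution. The correction leaves the $(k-1)$-jet of the frame unchanged.

**The condition $\vartheta\ne0$.** Let $n=4$ and $k=2$. We may add to $X$ the real solution of the homogeneous equations (25) given by
$$X_2=(x^1)^2\,l,\qquad X_1=\overline{X_2},\qquad X_3=X_4=0,$$
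where $l$ is any complex linear form in $x^3,x^4$. With the accompanying change of $z$, this leaves $\mathcal T$ unchanged to second order and changes the frame by $\dot e_\alpha=O(|x|^2)$.

The two planes remain orthogonal for both $\bar g$ and $\mathcal T$. For $\alpha\le2$ and $j\ge3$ these two conditions give, to second order,
$$\bar g_0(\dot e_\alpha,e_j)=\frac{\lambda_1}{\lambda_2-\lambda_1}\,\partial_jX_\alpha .$$
The vector $[e_1,[e_1,e_2]](0)$ changes by $\partial_1^2\dot e_2-\partial_1\partial_2\dot e_1$. The $\bar g_0$-product of this change with $e_j$ is $2\lambda_1(\lambda_2-\lambda_1)^{-1}\partial_jl$, which is arbitrary.

So $\vartheta$ vanishes on $\Sigma'$ only for $X$ in a proper affine subspace of the real solutions of (25). The same is true for the second plane if it is definite. We choose $X$ outside these subspaces.

Continuing with $k=3,4,\dots$ gives a formal solution that satisfies (7). Borel's lemma realizes it by a smooth $y_0$.

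## References

[1] B. Riemann, "On the hypotheses which lie at the foundations of geometry", in D. E. Smith (ed.), *A Source Book in Mathematics*, Dover (New York, 1959).

[2] B. Coll, J. Llosa and D. Soler, *Gen. Rel. Grav.* **34** (2002) 269.

[3] B. Coll, "A universal law of gravitational deformation for general relativity", in J. Martin et al. (eds.), *Gravitation and Relativity in General*, World Scientific (1999).

[4] J. Llosa and D. Soler, *Class. Quantum Grav.* **22** (2005) 893, arXiv:gr-qc/0406111.

[5] J. Llosa and J. Carot, *Class. Quantum Grav.* **26** (2009) 055013, arXiv:0809.1030.

[6] A. I. Harte, *Phys. Rev. Lett.* **113** (2014) 261103, arXiv:1409.4674.

[7] J. D. E. Grant and J. A. Vickers, "Block diagonalisation of four-dimensional metrics", arXiv:0809.3327.

[8] D. DeTurck and D. Yang, *Duke Math. J.* **51** (1984) 243.

[9] H. Lewy, *Ann. of Math.* **66** (1957) 155.

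[10] E. M. Stein, *Invent. Math.* **69** (1982) 209.

[11] P. Gérard, *Comm. Partial Differential Equations* **16** (1991) 1761.

[12] L. Benedetto, "Quantum-classical correspondence and obstruction to dispersion on the Engel group", arXiv:2408.16407.

[13] R. S. Hamilton, *Bull. Amer. Math. Soc.* **7** (1982) 65.

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer (Berlin, 1985).
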